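\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\XX}{{\bf X}}
\newcommand{\YY}{{\bf Y}}
\newcommand{\FF}{{\bf F}}
\newcommand{\ff}{{\bf f}}
\newcommand{\done}{\hfill\rule{2mm}{3mm}\par\medskip}

\begin{document}
\title{Upper Matching Bounds for Regular Graphs of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Upper Matching Conjecture asserts that no $d$-regular graph on $N$ vertices has more matchings of size $\ell$ than a disjoint union of copies of $K_{d,d}$. We prove this up to a factor $e$ for all $d$, $N$ and $\ell$, improving on the factor $2\sqrt N$ of Davies, Jenssen, Perkins and Roberts. For $N=2d$ we prove it exactly, for every $d$, together with its conjectured strengthening to ratios of consecutive counts. The inequality behind this also gives the repulsion inequality for matchings of all sizes, as asked for by Perkins. We do not prove the full conjecture.

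Two related conjectures, of Ilinca and Kahn and of Cuckler and Kahn, are shown to be false.
\end{abstract}

\section{Introduction}

Until the last section, $G$ is a simple $d$-regular graph ($d\geq 1$) on $N\geq 3$ vertices, and $n=N/2$. The set of matchings of $G$ with $\ell$ edges is $\M_\ell(G)$, and $\Phi_\ell(G)$ is its size. When $2d\mid N$ we put $q=n/d$ and let $H=qK_{d,d}$ be the disjoint union of $q$ copies of $K_{d,d}$. Logarithms are natural. Our subject is the Upper Matching Conjecture of Friedland, Krop, Lundow and Markstr\"om \cite{FKLM,FKM}.

\begin{conj}\label{UMC}
If $2d\mid N$, then $\Phi_\ell(G)\leq \Phi_\ell(H)$ for every $\ell$.
\end{conj}

The case $\ell=n$ is the theorem of Br\'egman \cite{Bre}, extended to nonbipartite graphs by Kahn and Lov\'asz (see \cite{AF}). For general $\ell$, the bounds of Carroll, Galvin and Tetali \cite{CGT}, Ilinca and Kahn \cite{IK} and Perkins \cite{Per} can exceed $\Phi_\ell(H)$ by a factor exponential in $N$. Davies, Jenssen, Perkins and Roberts \cite{DJPR} proved that the generating function $Z_G(\lambda)=\sum_k\Phi_k(G)\lambda^k$ satisfies
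\begin{equation}\label{DJPR}
Z_G(\lambda)\leq Z_H(\lambda)\qquad\text{for all }\lambda>0,
\end{equation}
and deduced that
\begin{equation}\label{sqrtN}
\Phi_\ell(G)\leq 2\sqrt N\,\Phi_\ell(H).
\end{equation}
Building on \cite{DJPR2}, Davies, Jenssen and Perkins \cite{DJP} then established Conjecture \ref{UMC} for $N$ sufficiently large in terms of $d$.

We are concerned with what can be said when nothing is assumed about the size of $N$. Our first result replaces the error factor in \eqref{sqrtN} by a constant.

\begin{thm}\label{main}
If $2d\mid N$, then $\Phi_\ell(G)\leq e\,\Phi_\ell(H)$ for every $\ell$.
\end{thm}

The second bounds the ratio of consecutive counts, and needs no divisibility (not even that $N$ is even).

\begin{thm}\label{ratio}
For every $\ell\geq 0$,
\begin{equation}\label{ratiobd}
(\ell+1)\Phi_{\ell+1}(G)\leq (n-\ell)\Big(d-\frac{d-1}{n-1}\,\ell\Big)\Phi_\ell(G).
\end{equation}
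\end{thm}

\noindent
Equality holds for all $\ell$ when $G$ is $K_{d,d}$ or $K_{d+1}$. In particular Theorem \ref{ratio} settles the densest case of Conjecture \ref{UMC}, in the stronger ratio form conjectured in \cite{DJPR,DJPR2}.

\begin{cor}\label{dense}
If $N=2d$, then $\Phi_\ell(G)/\Phi_\ell(K_{d,d})$ is nonincreasing on $0\leq\ell\leq d$. Hence $\Phi_\ell(G)\leq\Phi_\ell(K_{d,d})$, and for $3\leq \ell\leq d$ equality holds only if $G=K_{d,d}$.
\end{cor}

Perkins \cite{Per} proved the following ``repulsion inequality'' for $\ell\leq 3n/28$, and asked for a proof covering all sizes.

\begin{cor}\label{repulsion}
With $p=(2d-1)/(nd)$, for every $\ell\geq0$,
\[
(\ell+1)\Phi_{\ell+1}(G)\leq nd\,(1-p)^\ell\,\Phi_\ell(G).
\]
\end{cor}

\noindent
That is, a uniformly random $\ell$-matching meets, on average, at least as many edges as do $\ell$ independent uniformly random edges.

Both theorems come from the second moment of the number of ways to extend a matching by one edge. Applying Cauchy--Schwarz to this quantity is an idea of Ginibre \cite{Gin}; see \cite{LPRS} for its use with graph-counting polynomials. The point here is that in a regular graph the second moment is an exact linear combination of the $\Phi_k(G)$'s. For Theorem \ref{main} we also use \eqref{DJPR}, and we estimate $\Phi_\ell(H)$ by combining theorems of Heilmann and Lieb \cite{HL} and Hoeffding \cite{Hoe}, as Csikv\'ari \cite{Csi} did for the Lower Matching Conjecture. The method is not exact when $N\geq 4d$, for the reason given at the end of Section \ref{S2}.

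Theorem \ref{ratio} and its corollaries are proved in Section \ref{S2}, and Theorem \ref{main} in Section \ref{S3}. Section \ref{S4} gives counterexamples to the two extensions of Br\'egman's theorem with which \cite{IK} concludes.

\section{Proof of Theorem \ref{ratio}}\label{S2}

Write $\M_k=\M_k(G)$ and $\Phi_k=\Phi_k(G)$. For a matching $M$, let $U(M)$ be the set of vertices it leaves uncovered, and $F(M)$ the number of edges of $G$ inside $U(M)$. For $k\geq1$, counting pairs $M'\subset M$ with $M'\in\M_{k-1}$ and $M\in\M_k$ gives
\begin{equation}\label{first}
\sum_{M'\in\M_{k-1}}F(M')=k\Phi_k.
\end{equation}
The corresponding identity for the second moment is
\begin{equation}\label{second}
\sum_{M'\in\M_{k-1}}F(M')^2=\sum_{M\in\M_k}\big[(k-2)F(M)+k+2d(n-k)\big].
\end{equation}
To see this, count the same pairs with weight $F(M')$. The left side becomes $\sum_{M\in\M_k}\sum_{uv\in M}F(M-uv)$. Now $F(M-uv)$ is $F(M)+1$ plus the number of edges joining $\{u,v\}$ to $U(M)$. By regularity, the number of edges with exactly one end in $U(M)$ is
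\[
d|U(M)|-2F(M)=2d(n-k)-2F(M).
\]
Summing over $uv\in M$ gives \eqref{second}.

\medskip
Let $\nu$ be the matching number of $G$. For $0\leq k\leq\nu$ set $f_k=(k+1)\Phi_{k+1}/\Phi_k$, which by \eqref{first} is the average of $F$ over $\M_k$. By Cauchy--Schwarz, the left side of \eqref{second} is at least $f_{k-1}^2\Phi_{k-1}=kf_{k-1}\Phi_k$. Thus
\begin{equation}\label{rec}
kf_{k-1}\leq (k-2)f_k+k+2d(n-k)\qquad(1\leq k\leq \nu).
\end{equation}
Put $\kappa=(d-1)/(n-1)$ and
\[
g_k=(n-k)(d-\kappa k)=nd-(2d-1)k+\kappa k(k-1).
\]
The second expression shows that
\[
kg_{k-1}-(k-2)g_k=2nd-(2d-1)k=k+2d(n-k),
\]
so \eqref{rec} may be rewritten as
\begin{equation}\label{down}
k(f_{k-1}-g_{k-1})\leq (k-2)(f_k-g_k).
\end{equation}

We next check that $f_\nu\leq g_\nu$. Of course $f_\nu=0$. If $\nu=n$ then $g_\nu=0$. Otherwise $\nu\leq n-\frac12$, and $g_\nu\geq0$ because
\[
d-\kappa\nu\geq 1-\frac{d-1}{N-2}\geq 0.
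\]
Applying \eqref{down} with $k=\nu,\nu-1,\ldots,2$ now gives $f_k\leq g_k$ for $1\leq k\leq\nu$. Also $f_0=nd=g_0$, and both sides of \eqref{ratiobd} vanish when $\ell>\nu$. \done

\noindent{\em Proof of Corollary \ref{dense}.}
When $n=d$ we have $g_\ell=(d-\ell)^2$, which is the value of $f_\ell$ for $K_{d,d}$. This gives the monotonicity, and with it the inequality.

For the case of equality it is enough to show that $\Phi_3(G)<\Phi_3(K_{d,d})$ when $G\neq K_{d,d}$. For $M\in\M_2$ we have $F(M)=nd-2(2d-1)+c(M)$, where $c(M)$ counts the edges joining the two edges of $M$. The sum of $c(M)$ over $\M_2$ is the number of three-edge paths in $G$, namely $nd(d-1)^2-3T$, where $T$ is the number of triangles. Since $\Phi_2$ depends only on $n$ and $d$, \eqref{first} gives $\Phi_3(G)=\Phi_3(K_{d,d})-T$. By Mantel's theorem, $T>0$ unless $G=K_{d,d}$. \done

\noindent{\em Proof of Corollary \ref{repulsion}.}
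We may assume $\ell\leq n$. As $d\leq N-1$, we have $0\leq\kappa/d\leq 2/(N-1)\leq1$. Two applications of Bernoulli's inequality give
\[
\frac{g_\ell}{nd}=\Big(1-\frac\ell n\Big)\Big(1-\frac{\kappa\ell}{d}\Big)
\leq\Big(1-\frac1n\Big)^\ell\Big(1-\frac\kappa d\Big)^\ell
=\Big(\frac{g_1}{nd}\Big)^\ell=(1-p)^\ell.
\]
\done

\noindent{\em Remark.}
Equality holds in \eqref{rec} exactly when $F$ is constant on $\M_{k-1}$. This is so for one copy of $K_{d,d}$. For several copies, $F(M)$ depends on how $M$ is distributed among them, so \eqref{rec} is in general strict for $H$ itself. This is why the argument does not give Conjecture \ref{UMC} for $q\geq2$.

\section{Proof of Theorem \ref{main}}\label{S3}

For $\ell\leq2$ we have $\Phi_\ell(G)=\Phi_\ell(H)$, and the case $\ell=n$ follows from \eqref{DJPR} on letting $\lambda\to\infty$. So fix $3\leq\ell\leq n-1$, and set
\[
j=n-\ell,\qquad \alpha=\ell/n,\qquad \tau=\ell j/n.
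\]
For $\lambda>0$, choose a random matching of $G$, taking $M$ with probability $\lambda^{|M|}/Z_G(\lambda)$. Let $\XX$ be its size and $\FF$ its value of $F$. A subscript on $\Pr$ or $\E$ indicates the graph. From now on $\lambda$ is the value for which $\E_H\XX=\ell$, and $\sigma^2$ is the variance of $\XX$ for $H$.

We have
\begin{equation}\label{split}
\frac{\Phi_\ell(G)}{\Phi_\ell(H)}=\frac{Z_G(\lambda)\Pr_G(\XX=\ell)}{Z_H(\lambda)\Pr_H(\XX=\ell)}.
\end{equation}
In view of \eqref{DJPR}, the task is to show that $\XX$ cannot be much more concentrated at $\ell$ for $G$ than it is for $H$.

\medskip
We start with the denominator. The zeros of $Z_H$ are real \cite{HL}, so for $H$ the variable $\XX$ is distributed as a sum of $n$ independent Bernoulli variables. In particular
\begin{equation}\label{sig}
0<\sigma^2\leq n\alpha(1-\alpha)=\tau\leq\ell.
\end{equation}
By \cite[Theorem 5]{Hoe}, among sums of $n$ independent Bernoulli variables with a given integer mean, the binomial is the least likely to equal that mean. Hence
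\begin{equation}\label{low}
\Pr\nolimits_H(\XX=\ell)\geq\binom n\ell\alpha^\ell(1-\alpha)^j\geq\frac{e^{-1/(12\tau)}}{\sqrt{2\pi\tau}}.
\end{equation}
(The second inequality uses $1\leq m!/(\sqrt{2\pi m}\,(m/e)^m)\leq e^{1/(12m)}$ and $1/\ell+1/j=1/\tau$.)

If $j=1$, the middle expression in \eqref{low} is $(1-1/n)^{n-1}>1/e$, and the theorem follows from \eqref{DJPR} and \eqref{split}. We may therefore assume $j\geq2$, so that
\begin{equation}\label{tau}
1/\tau\leq 5/6.
\end{equation}

\medskip
For the numerator, set
\[
\YY=\XX-\lambda\FF,\qquad V(k)=\lambda\big(k+2d(n-k)\big)-k.
\]
The calculations through \eqref{anti} hold for any $d$-regular graph on $N$ vertices, so we omit subscripts. Multiplying \eqref{first} by $\lambda^k\varphi(k-1)$ and summing over $k$ shows that, for any function $\varphi$,
\begin{equation}\label{parts}
\lambda\E[\FF\varphi(\XX)]=\E[\XX\varphi(\XX-1)].
\end{equation}
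Equivalently, $\E[\YY\varphi(\XX)]=\E[\XX(\varphi(\XX)-\varphi(\XX-1))]$. Three instances of this are
\begin{equation}\label{three}
\E\YY=0,\qquad \E[\XX\YY]=\E\XX,\qquad \E[\YY{\bf 1}_{\{\XX\geq\ell\}}]=\ell\Pr(\XX=\ell).
\end{equation}
In the same way \eqref{second} gives
\[
\lambda\E\FF^2=\E\big[(\XX-2)\FF+\XX+2d(n-\XX)\big].
\]
(The empty matching contributes $-2nd+2nd=0$ on the right.) With two further uses of \eqref{parts}, we obtain
\begin{align}
\E\YY^2&=\E\XX^2-2\lambda\E[\XX\FF]+\lambda^2\E\FF^2\nonumber\\
&=\E\big[\XX^2-2\XX(\XX-1)+\XX(\XX-3)\big]+\lambda\E\big[\XX+2d(n-\XX)\big]\nonumber\\
&=\E V(\XX).\label{Y2}
\end{align}
As $\YY$ has mean zero, its positive part has mean $\frac12\E|\YY|$. So \eqref{three} and \eqref{Y2} yield
\begin{equation}\label{anti}
\ell\Pr(\XX=\ell)\leq\tfrac12\E|\YY|\leq\tfrac12\sqrt{\E V(\XX)}.
\end{equation}

\medskip
Let $v=V(\ell)$. Since $V$ is affine, $v=\E_HV(\XX)=\E_H\YY^2$. By \eqref{three}, $\E_H[(\XX-\ell)\YY]=\ell$, and Cauchy--Schwarz gives
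\begin{equation}\label{CR}
v\geq\ell^2/\sigma^2>0.
\end{equation}
Put $\theta=(\lambda(2d-1)+1)/v$, so that
\begin{equation}\label{maj}
V(k)=v\big(1+\theta(\ell-k)\big)\leq ve^{\theta(\ell-k)}.
\end{equation}
We will show below that
\begin{equation}\label{vtheta}
\frac v{\ell^2}\leq\frac{1+\alpha}{\tau}\qquad\text{and}\qquad\theta\leq\frac1\tau.
\end{equation}

Granting this, we finish as follows. Apply \eqref{anti} to $G$, then \eqref{maj}, and then \eqref{DJPR} at both $\lambda$ and $\lambda e^{-\theta}$:
\begin{align}
Z_G(\lambda)\Pr\nolimits_G(\XX=\ell)
&\leq\frac1{2\ell}\Big(Z_G(\lambda)\sum_kV(k)\Phi_k(G)\lambda^k\Big)^{1/2}\nonumber\\
&\leq\frac{\sqrt v}{2\ell}\Big(Z_G(\lambda)\,e^{\theta\ell}Z_G(\lambda e^{-\theta})\Big)^{1/2}\nonumber\\
&\leq\frac{\sqrt v}{2\ell}\,Z_H(\lambda)\big(\E_He^{\theta(\ell-\XX)}\big)^{1/2}.\label{num}
\end{align}
By \eqref{tau} and \eqref{vtheta}, $0<\theta<1$. For $|x|\leq 1$ we have $e^x\leq1+x+0.72x^2$. Applying this to each of the centered Bernoulli summands of $\XX$, and using \eqref{sig}, gives
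\[
\E_He^{\theta(\ell-\XX)}\leq e^{0.72\,\theta^2\sigma^2}\leq e^{0.72/\tau}.
\]
Combining this with \eqref{split}, \eqref{low}, \eqref{tau}, \eqref{vtheta} and \eqref{num}, we conclude that
\[
\frac{\Phi_\ell(G)}{\Phi_\ell(H)}\leq\sqrt{\frac{\pi(1+\alpha)}2}\;e^{0.45/\tau}\leq\sqrt\pi\,e^{3/8}<e.
\]

\medskip
It remains to prove \eqref{vtheta}. Let $f=\E_H\FF$; by \eqref{three}, $f=\ell/\lambda$. The restrictions of the random matching to the $q$ components of $H$ are independent and identically distributed. In one component, the number of uncovered vertices on a given side therefore has mean $j/q$ and variance $\sigma^2/q$. That component contributes the square of this number to $\FF$, so
\begin{equation}\label{f}
f=j^2/q+\sigma^2.
\end{equation}
Let $s=\tau/(1+\alpha)=\ell j/(n+\ell)$. Using \eqref{CR}, \eqref{f} and $2dj-j^2/q=j(n+\ell)/q$, we have
\[
\frac1{\sigma^2}\leq\frac v{\ell^2}=\frac{\ell+2dj-f}{\ell f}
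\leq\frac{\ell+j(n+\ell)/q}{\ell f}
=\frac1s\cdot\frac{s+j^2/q}{\sigma^2+j^2/q}.
\]
Comparison of the two ends shows that $\sigma^2\geq s$. The last expression is then at most $1/s$, which is the first part of \eqref{vtheta}.

For the second part, note that
\[
\theta=\frac{(2d-1)\ell+f}{\ell(\ell+2dj-f)},
\]
where the denominator is positive because $v>0$. The inequality $\theta\leq n/(\ell j)$ thus rearranges to
\[
f\leq\ell+\frac{2dj^2}{n+j}.
\]
This follows from \eqref{sig} and \eqref{f}, since $2d/(n+j)\geq d/n=1/q$. \done

\section{Two conjectures}\label{S4}

In this section $G$ is bipartite on $X\cup Y$, not necessarily regular, with $|X|=\ell\leq|Y|=m$. The degree of $x$ is $d_x$, and $\gamma=0.577\ldots$ is Euler's constant. Let
\[
\psi(d,t)=t^{-1}\big[\log d!-\log\Gamma(d-t+1)\big].
\]
Ilinca and Kahn \cite[Conjecture 3.1]{IK} proposed the following extension of Br\'egman's theorem:
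\begin{equation}\label{IKconj}
\log\Phi_\ell(G)\leq\sum_{x\in X}\psi(d_x,\ell d_x/m).
\end{equation}

This is false, even when all degrees are large. Fix $a\geq1$ and $b\geq2$. Let $G$ consist of $r$ disjoint copies of $K_{a,a}$ and one $K_{b-1,b}$, the smaller side of which lies in $X$. Then
\[
\ell=ra+b-1,\qquad m=\ell+1,\qquad \Phi_\ell(G)=(a!)^r\,b!.
\]
Let $r\to\infty$. Since $\log\Gamma(1+u)=-\gamma u+O(u^2)$, the copies of $K_{a,a}$ contribute
\[
\frac{rm}{\ell}\Big[\log a!-\log\Gamma\Big(1+\frac am\Big)\Big]=r\log a!+\frac{\log a!}a+\gamma+o(1)
\]
to the right side of \eqref{IKconj}. The remaining component contributes $\frac{b-1}b\log b!+o(1)$. So the left side of \eqref{IKconj} minus the right side tends to
\[
\frac{\log b!}b-\frac{\log a!}a-\gamma.
\]
This is positive already for $a=1$ and $b=3$, and for each $a$ it is unbounded as $b\to\infty$. (The example has unequal degrees in $X$. It does not affect the case singled out in \cite{IK}, where these degrees are equal.)

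\medskip
An entropy strengthening of \eqref{IKconj} is also put forward in \cite{IK}. Its balanced case, attributed there to Cuckler and Kahn \cite{CK}, says that any random perfect matching $\ff:X\to Y$ satisfies
\begin{equation}\label{CKconj}
{\rm Ent}(\ff)\leq\sum_{x\in X}\frac{\log\Gamma(D_x+1)}{D_x},\qquad D_x=e^{{\rm Ent}(\ff(x))},
\end{equation}
where ${\rm Ent}$ is Shannon entropy.

This too is false. Fix $h>0$, take $G=K_{m,m}$ with $m\to\infty$, and put $\varepsilon=h/\log m$. Let $\ff$ be a uniformly random perfect matching with probability $\varepsilon$, and a fixed one otherwise. Conditioning on which alternative occurs gives
\[
{\rm Ent}(\ff)\geq\varepsilon\log m!=(h-o(1))m.
\]
The choice between the alternatives has entropy $o(1)$, so ${\rm Ent}(\ff(x))=h+o(1)$ for each $x$. With $D=e^h$, the right side of \eqref{CKconj} is therefore $(D^{-1}\log\Gamma(D+1)+o(1))m$. Since $\Gamma(D+1)<D^D$ for $D>1$, \eqref{CKconj} fails for large $m$.

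\end{document}
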